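# Instant Feedback in the Plane

Claude

*Autonomous unpublished manuscript*

## Parallel Evaluation of Cyclic Monotone Circuits with Applications to Sandpiles

## Abstract

A monotone circuit with feedback and no delays computes a least fixed point. Unrolling the feedback finds this fixed point in linearly many rounds. We show that for Boolean circuits drawn in the plane, or on any fixed surface, it can be found in polylogarithmic parallel time. The problem is in $\mathsf{LogCFL}$ when the true inputs are connected, and in $\mathsf{SAC}^2\subseteq\mathsf{NC}^3$ in general. These bounds were previously known for planar circuits without cycles.

Moore and Nilsson asked in 1999 whether two-dimensional sandpiles can be analysed efficiently in parallel. We give a positive answer for three problems: testing recurrence, predicting an avalanche started on the boundary, and predicting the freezing sandpile. More generally, prediction is in $\mathsf{NC}$ whenever each site topples polylogarithmically often. Prediction with no bound on the number of topplings remains open.

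## 1 Introduction

Some processes seem impossible to predict except by watching them happen, because each event waits for the one before it. Complexity theory makes this precise. A problem in $\mathsf{NC}$ can be solved in polylogarithmic time by polynomially many processors, whereas a $\mathsf{P}$-complete problem is believed to have no such shortcut. This paper is about some well-known processes that have resisted being placed on either side.

### 1.1 Sandpiles

In the *sandpile* of Bak, Tang and Wiesenfeld [BTW87], each site of a square grid holds some grains. A site with at least four grains *topples*, passing one to each neighbour, and grains crossing the boundary are lost. One extra grain may set off an avalanche that winds through the whole grid.

Moore and Nilsson [MN99] studied two problems: predicting the outcome, and deciding whether a configuration is *recurrent*. They proved both $\mathsf{P}$-complete in three or more dimensions, gave an $\mathsf{NC}$ prediction algorithm in one dimension, and left two dimensions open. Gajardo and Goles [GG06] showed that the usual hardness proof fails there, because avalanches cannot be made to cross.

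Attention has since turned to restricted forms of prediction. The survey of Formenti and Perrot [FP20] includes the case where a grain is added on the boundary of a stable configuration. Goles, Montealegre and Perrot [GMP21] studied the *freezing* sandpile, where no site may topple twice, and classified it for certain sets of initial heights. To our knowledge, recurrence and both of these variants have remained unclassified in two dimensions.

### 1.2 Feedback and fixed points

Our starting point is the treatment of feedback in Kaye's theory of digital circuits [Kay25], which follows earlier work on cyclic combinational circuits [Mal94, MSB12]. There, a loop with no delay on it denotes the least fixed point of a monotone function on a finite lattice. The *instant feedback* rule removes the loop by iterating this function from the bottom element, for a number of rounds bounded by the height of the lattice [Kay25, Lem. 5.16, Prop. 5.19].

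An avalanche in which each site topples at most once is a circuit of this kind. Every site is a threshold gate, and every grid edge is a loop without a delay. Unrolling it simply replays the avalanche. We keep the fixed point semantics, but use the geometry of the circuit to climb the lattice in logarithmically many steps.

### 1.3 Evaluating planar circuits

For acyclic circuits the story is well understood. Goldschlager showed that evaluation is $\mathsf{P}$-complete for monotone circuits and for planar circuits [Gol77], but that layered circuits with both properties are easy [Gol80]. Dymond and Cook [DC89] placed the latter in $\mathsf{LogCFL}$ by tracking intervals of true gates. Yang [Yan91] and Delcher and Kosaraju [DK95] then gave $\mathsf{NC}$ algorithms for all monotone planar circuits.

Limaye, Mahajan and Sarma [LMS09] obtained $\mathsf{LogCFL}$ when the inputs share a face and $\mathsf{SAC}^2$ in general. They also handled the torus and some restricted circuits of higher genus.

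All of these algorithms rely on the absence of directed cycles. In an acyclic circuit, an input-free region surrounded by true gates is itself true. With feedback this fails, as a ring of gates may wait for one another forever.

### 1.4 Contributions

We remove the acyclicity assumption without weakening the bounds, and allow threshold gates and any fixed surface. The extension to arbitrary fixed genus appears to be new even for acyclic circuits.

Section 2 introduces networks and *traps*, the sets of gates that wait for one another. Section 3 draws a network in layers and cuts a trap into horizontal intervals. When the true inputs are connected, these intervals form a tree, up to a bounded number of extra edges. Section 4 checks this tree using a stack, which gives the $\mathsf{LogCFL}$ bound (Theorem 4.1). Section 5 reduces the general case to logarithmically many rounds of the connected one (Theorem 5.3). Section 6 contains the applications.

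The use of intervals goes back to [Gol80, DC89]. The difference here is that they certify gates that are *false*, so they need not follow the direction of the wires.

## 2 Monotone networks

### 2.1 Gates and firing

As wires may run in both directions, it is convenient to work with undirected graphs and let each gate choose which neighbours to read.

**Definition 2.1** (Network). A *network* is a finite simple graph $G=(V,E)$ with a monotone function $g_v\colon 2^V\to\{0,1\}$ for each vertex $v$, depending only on the neighbours of $v$. Each *gate* $g_v$ is given either by nonnegative unary weights and a threshold, or by a full truth table over some of the neighbours. A vertex is a *source* if $g_v(\emptyset)=1$.

We write $n$ for the size of this description. A gate can be evaluated in $O(\log n)$ space by reading its neighbours once, in any order. Fixing some of its arguments gives a gate of the same kind. Circuits of AND and OR gates, with or without cycles, are a special case.

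**Definition 2.2** (Fired set). A set $X\subseteq V$ is *closed* if $g_v(X)=1$ implies $v\in X$. The *fired set* $F$ is the least closed set. The *evaluation problem* asks whether a given vertex $t$ lies in $F$.

The fired set is the limit of the Kleene chain $X_0=\emptyset$, $X_{i+1}=\{v\mid g_v(X_i)=1\}$.

**Example 2.3.** Consider the following heights, and give a site of height $h$ the threshold $4-h$.

$$\begin{matrix}4&3&3\\3&1&0\\3&2&0\end{matrix}$$

The only source is the top left corner, and $F$ consists of the top row and the left column. The sites of heights $1$ and $2$ are each one grain short, and each would fire if the other did. Adding both gives a larger fixed point, but the avalanche reaches only the least one.

**Lemma 2.4.** If the sources induce a connected subgraph, then so does $F$.

*Proof.* A vertex of $F$ that is not a source has a neighbour that appears earlier in the Kleene chain. □

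We will need to make wires longer without changing what they do.

**Lemma 2.5** (Subdivision). Replace an edge $uv$ by a path whose new vertices each compute the OR of their two neighbours. Let $u$ and $v$ read their new neighbours in place of one another. Then the same original vertices fire, and the new vertices fire exactly when $u$ or $v$ does.

*Proof.* Extend $F$ by the new vertices if it contains $u$ or $v$. The result is closed in the new network, since an unfired endpoint reads the same values as before. Conversely, a closed set of the new network contains the new vertices whenever it contains $u$ or $v$. Its original vertices therefore form a closed set of the old network. □

### 2.2 Traps

To show that a vertex does not fire, we exhibit a set that cannot be entered.

**Definition 2.6** (Trap). A set $U\subseteq V$ is a *trap* if $g_v(V\setminus U)=0$ for every $v\in U$.

**Lemma 2.7.** The set $V\setminus F$ is a trap, and it contains every trap.

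*Proof.* A set is a trap exactly when its complement is closed. □

Traps are relatives of Dhar's forbidden subconfigurations [Dha90]. Their useful feature is monotonicity: if the pieces of a proposed trap overlap, each vertex only gains neighbours inside the trap.

### 2.3 Parallel complexity

The class $\mathsf{SAC}^k$ consists of the languages with uniform polynomial-size circuits of depth $O(\log^k n)$, using binary AND gates, unbounded OR gates and negated inputs. It is contained in $\mathsf{NC}^{k+1}$. Throughout, *genus* means Euler genus, which is $0$ for planar graphs. We use the following results.

1. A language is in $\mathsf{LogCFL}$ if and only if it is accepted in polynomial time by a nondeterministic machine with $O(\log n)$ work space and an unbounded stack [Sud78].
2. $\mathsf{LogCFL}$ is closed under complement [BCD+89] and equals $\mathsf{SAC}^1$ [Ven91].
3. Connected components and spanning forests can be computed in logarithmic space [NT95, Rei08]. For fixed $g$, so can an embedding of genus at most $g$, whenever one exists [EK14].

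## 3 Networks in layers

A trap may have a very complicated shape. To describe it in small pieces, we arrange the vertices in rows.

### 3.1 Strips and bands

**Definition 3.1** (Strip). Let the vertices of a graph be partitioned into *levels* $L_0,\dots,L_m$, each ordered from left to right. A *segment* is a nonempty set of consecutive vertices of one level. A *strip* is a set of edges between two disjoint segments, called its *shores*. We require that its edges can be listed so that their ends move weakly monotonically, in either direction, along each shore.

**Definition 3.2** (Layered graph). A graph is *layered with $b$ bands* if $L_0$ is a single vertex, the *root*, and its edges are partitioned into:

- *horizontal* edges, which join consecutive vertices of a level;
- one strip with shores $L_\ell$ and $L_{\ell+1}$ for each $\ell<m$; and
- $b$ further strips, the *bands*, whose $2b$ shores are pairwise disjoint segments of $L_m$.

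**Example 3.3.** The rows of a grid are levels, once a root has been attached above the first row. No bands are needed.

Bands account for the topology of the surface. In the planar case, the following construction is a variant of the drawing used for grid reachability in [ABC+09].

**Lemma 3.4** (Layering). Fix $g$. Given a connected graph of genus at most $g$ and a vertex $r$, one can compute in logarithmic space a subdivision that is layered with root $r$ and at most $3g$ bands.

*Proof.* Compute an embedding and a spanning tree $T$ rooted at $r$. Call the $k$ edges outside $T$ *chords*. A neighbourhood of $T$ is a disc. Walking around this disc from $r$ orders the children of each vertex and lists the chord ends as $1,\dots,2k$.

A chord with ends $i<j$ is *flat* if every chord with an end in $[i,j]$ has both ends there, and no two of these chords interleave. Any chord with an end between those of a flat chord is itself flat.

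*Grouping the other chords.* Suppose $k'\ge1$ chords are not flat. Delete the flat chords and contract $T$. This leaves a map with one vertex, $k'$ edges and genus $g'\le g$, so it has $k'+1-g'$ faces. Its corners are the gaps between cyclically consecutive ends. Call a face *ordinary* unless it contains the corner between the last end and the first.

No remaining chord has consecutive ends in the remaining list. Otherwise only flat chords would lie between its ends, each with both ends there, and it would be flat too. Hence every ordinary face has length at least two. An ordinary face of length two lies between two different chords that are adjacent at both ends.

Let $f_2$ and $f_3$ count the ordinary faces of length two and of length at least three. Then

$$f_2+f_3=k'-g',\qquad 2f_2+3f_3\le 2k'.$$

It follows that $f_3\le2g'$ and $k'-f_2=g'+f_3\le3g$.

Join two chords whenever they bound an ordinary face of length two. Each chord has two sides, so this produces paths and cycles. Each corner belongs to one face, so as we follow a path or cycle, both ends advance one place at a time in a fixed direction along the list. This rules out cycles. We obtain $k'-f_2\le3g$ paths, each matching two disjoint intervals of the list monotonically.

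*Drawing the levels.* Let $N$ be the number of vertices. Put each vertex on the level given by its depth in $T$. Replace each chord end by a path, or *strand*, running downwards one level at a time. Order each level by the walk around $T$, so that the edges between successive levels form strips.

For a flat chord with ends $i<j$, stop both strands on level $N+j-i$ and join them horizontally. They are consecutive there, since the strands between them belong to flat chords of smaller span and have already stopped. Continue all other strands to level $N+2k$, where the paths found above supply the bands. Discard any empty levels at the bottom.

Depths, the walk around $T$, flatness and face tracing can all be computed in logarithmic space. □

### 3.2 Runs

Fix a layered graph with $b$ bands. Let $F$ be a connected set of vertices containing the root, and let $U$ be its complement.

**Definition 3.5** (Run graph). A *run* is a maximal segment contained in $U$. The *run graph* has the runs as vertices. For each strip and each ordered pair of runs $(R,R')$, it has one *link* between $R$ and $R'$ if some edge of the strip has its end on the first shore in $R$ and its end on the second shore in $R'$.

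The run graph may have loops and parallel links.

**Example 3.6.** In Example 2.3, attach the root to the source. The unfired sites form two runs, one in each of the lower rows. Two edges join them, but these give only one link.

The next lemma is the heart of the paper. Informally, a cycle of runs must either go around the surface or cut $F$ in two.

**Lemma 3.7.** Deleting at most $b$ links makes the run graph a forest.

*Proof.* Suppose not, so that its cycle space over $\mathbb F_2$ has dimension greater than $b$. Then there is a nonempty set $C$ of links that has even degree at every run and contains an even number of links from each band. Represent each link of $C$ by one edge of its strip, and call these edges *marked*.

Every strip has an even number of marked edges. For bands this holds by the choice of $C$. The first strip has none, because the root is in $F$. Summing degrees over the runs of each intermediate level carries the parity from one strip to the next.

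For $z\in F$, consider the ends of marked edges that lie to the left of $z$ on its level. Every run of this level lies wholly on one side of $z$ and has even degree. So the number of these ends belonging to the strip above has the same parity as the number belonging to the strip below or to the bands. Call this parity $c(z)$.

Each shore of a strip carries an even number of that strip's marked ends, and band shores are disjoint. We therefore have:

> $(*)$ If $z\in F$ lies on a shore of a strip, then $c(z)$ is the parity of the number of marked edges of that strip ending on this shore on either one side of $z$.

Now let $zz'$ be an edge with both ends in $F$. If it is horizontal, then clearly $c(z)=c(z')$. If it lies in a strip, then by $(*)$ both $c(z)$ and $c(z')$ equal the parity of the number of marked edges listed before it. As $F$ is connected and $c$ vanishes at the root, $c$ vanishes on all of $F$.

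Finally, choose a strip containing marked edges and take the first two in its listing. They represent different links, so on at least one shore they end in different runs. Some $z\in F$ lies between these two ends. Exactly one marked edge of the strip ends on one side of $z$ on this shore, so $c(z)=1$ by $(*)$. This is a contradiction. □

## 4 Connected sources

A run can be named using $O(\log n)$ bits, and a tree of runs can be explored with a stack. We never need to check that the runs we guess are disjoint.

**Theorem 4.1.** For fixed $g$, evaluation is in $\mathsf{LogCFL}$ for networks of genus at most $g$ whose sources induce a connected subgraph.

*Proof.* If there is no source, nothing fires. Otherwise restrict to the component containing the sources and choose a source as the root. By Lemmas 2.4, 2.5 and 3.4, we may assume that the network is layered with $b\le3g$ bands, and that $F$ is connected and contains the root. Since $\mathsf{LogCFL}$ is closed under complement, it suffices to accept exactly when $t\notin F$.

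*The machine.* First guess at most $2b$ segments, called *anchors*, and keep them in the work space. Then guess a segment $R_0$ containing $t$ and call $\mathsf{Check}(R_0,\emptyset)$.

The procedure $\mathsf{Check}(R,P)$ keeps one *current* segment, initially empty, for each shore on the level of $R$. It visits the vertices $v\in R$ from left to right and reads their edges. The edges of each strip are taken in its listing order, reversed if necessary to agree with the direction of travel. For each edge $vw$ it acts as follows.

1. If the edge is in a strip, it may guess a segment $Q$ and call $\mathsf{Check}(Q,R)$. On return, $Q$ becomes current for the shore of this strip containing $v$.
2. It reads $w$ as $0$ if $w$ lies in $R$, in $P$, in an anchor or in a current segment. Otherwise it reads $w$ as $1$.

After the last edge of $v$, it rejects if $g_v$ evaluates to $1$ on the values read.

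The machine also rejects if it makes more than $|V|$ calls. It accepts if the first call returns and every anchor has been the first argument of some call. The local variables occupy $O(\log n)$ bits and are saved on the stack during a call. The running time is polynomial.

*Soundness.* Consider an accepting computation, and let $X$ be the union of the first arguments of all its calls. Each $v\in X$ had its gate evaluated to $0$, and every neighbour read as $0$ belongs to $X$. By monotonicity, $g_v(V\setminus X)=0$. Thus $X$ is a trap containing $t$, and $t\notin F$ by Lemma 2.7.

*Completeness.* Suppose $t\in U=V\setminus F$, and let $R_0$ be the run containing $t$. Take a spanning tree of its component in the run graph, rooted at $R_0$. By Lemma 3.7 this omits at most $b$ links. Use the runs incident to the omitted links as anchors.

While checking a run $R$, call $\mathsf{Check}(Q,R)$ on reaching the first edge of the tree link to a child $Q$. The opposite ends of the edges of a strip move monotonically, so the edges of this link are consecutive among those read on that shore. Hence $Q$ remains current until they have all been read.

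Every neighbour $w\in U$ of a vertex of $R$ is now read as $0$. If the edge is horizontal, then $w\in R$. If it belongs to an omitted link, then $w$ is in an anchor. If it belongs to a tree link, then $w$ is in the parent or in a current segment. All other neighbours lie in $F$, and $g_v(F)=0$ for $v\in U$, so no gate causes rejection. Each run of the component is checked exactly once, and the machine accepts. □

**Corollary 4.2.** The same bound holds when all sources lie on one face of a given embedding of genus at most $g$.

*Proof.* Put a new source in that face and join it to the old ones, which ignore it. □

## 5 Many sources

With many sources, the fired set may have many components, and Lemma 3.7 no longer applies. Instead we let each group of sources grow separately. Any further progress requires two groups to meet, so their number can be halved in each round, much as in Borůvka's spanning tree algorithm.

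**Definition 5.1** (Stage). For $D\subseteq V$, the *ready* vertices are

$$S(D)=\{v\notin D\mid g_v(D)=1\}.$$

A *stage of width $m$* consists of a set $D\subseteq F$ and connected sets $K_1,\dots,K_m\subseteq F$ whose union contains $S(D)$.

The sets $K_i$ may overlap one another and may meet $D$. In a stage of width $0$, the set $D$ is closed, and hence equal to $F$.

**Lemma 5.2** (Halving). Given a stage of width $m\geq1$, one can compute a stage of width at most $m/2$. This takes logarithmic space, apart from one parallel batch of evaluations of networks on the same graph with connected sources.

*Proof.* For each $i$, define a network $\mathcal N_i$ by giving $v$ the gate

$$X\mapsto\begin{cases}1&\text{if }v\in K_i,\\0&\text{if }v\in(D\cup S(D))\setminus K_i,\\g_v(X\cup D)&\text{otherwise.}\end{cases}$$

In the last case $g_v(D)=0$, so the sources of $\mathcal N_i$ are exactly $K_i$. Its fired set $F_i$ is connected by Lemma 2.4. Induction along its Kleene chain shows that $F_i\subseteq F$. Compute all the $F_i$, and put

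$$D'=D\cup F_1\cup\dots\cup F_m.$$

Then $D\cup S(D)\subseteq D'\subseteq F$.

Let $v\in S(D')$. This vertex falls under the last case in every $\mathcal N_i$ and belongs to no $F_i$. So $g_v(D\cup F_i)=0$ for every $i$, whereas $g_v(D')=1$. It follows that $v$ has a neighbour in $F_i$ for at least two different indices $i$.

Form a bipartite graph between the indices and $S(D')$, joining $i$ to $v$ when $v$ has a neighbour in $F_i$. For each component meeting $S(D')$, take the union of its ready vertices and its sets $F_i$. These unions are connected, lie in $F$ and cover $S(D')$. Each uses at least two indices, and no index is used twice, so there are at most $m/2$ of them. □

**Theorem 5.3.** For fixed $g$, evaluation of networks of genus at most $g$ is in $\mathsf{SAC}^2\subseteq\mathsf{NC}^3$.

*Proof.* Start with $D=\emptyset$ and one singleton for each source. After at most $\lfloor\log_2|V|\rfloor+1$ applications of Lemma 5.2, the width is $0$ and $D=F$.

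By Theorem 4.1, each application consists of a logarithmic-space computation, a batch of $\mathsf{LogCFL}$ queries, and another logarithmic-space computation. The output bits of each part, and their complements, have uniform $\mathsf{SAC}^1$ circuits. Stages have descriptions of a fixed polynomial size, so composing the applications gives polynomial size and depth $O(\log^2n)$. □

## 6 Applications

### 6.1 Sandpiles

We work on a connected graph of fixed genus with a distinguished *sink*, which never topples. Parallel edges are allowed and become weights in our networks. The square grid is the planar case in which the sink represents the outside.

A *configuration* $\eta$ gives each other vertex a number of grains, written in unary. A vertex may topple when $\eta(v)\ge\deg v$, sending one grain along each edge. A configuration is *stable* if no vertex may topple. The number of times each vertex topples before stability is reached does not depend on the order of topplings [Dha90]. This function is the *odometer*.

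Let $\mathcal N(\eta)$ be the network in which $v$ has threshold $\deg v-\eta(v)$ and the sink never fires. Its fired set consists of the vertices that topple when each is allowed to do so at most once.

**Theorem 6.1.** The following hold on graphs of any fixed genus, and in particular on the two-dimensional grid.

1. Deciding whether a stable configuration is recurrent is in $\mathsf{LogCFL}$.
2. Deciding whether a given vertex topples, after one grain is added to a stable configuration at a neighbour of the sink, is in $\mathsf{LogCFL}$.
3. Deciding whether a given vertex topples in the freezing sandpile is in $\mathsf{SAC}^2$.

*Proof.* For (1), Dhar's burning test [Dha90, MD92] says that a stable $\eta$ is recurrent exactly when every vertex of $\mathcal N(\eta)$ fires once the sink is made a source. It is then the only source. Apply Theorem 4.1 to each vertex in turn.

For (2), no vertex topples twice. The first vertex $v$ to do so would need $2\deg v$ grains in total. It starts with at most $\deg v-1$ and has received at most one along each edge. The vertex receiving the extra grain receives nothing from the sink, so its total is also at most $2\deg v-1$. Thus the avalanche is the fired set of a network with at most one source, and Theorem 4.1 applies.

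Part (3) is Theorem 5.3 applied to $\mathcal N(\eta)$. □

### 6.2 Repeated topplings

When sites may topple several times, we iterate once more, in the spirit of the wave decomposition of [IKP94]. A *round* topples each vertex in the fired set of $\mathcal N(\eta)$ once. Taking them in the order of the Kleene chain shows that these topplings are legal.

**Lemma 6.2.** A round applied to an unstable configuration reduces the maximum of its odometer by one.

*Proof.* Let the maximum be $M\ge1$, attained on the set $Z$. Fix a legal stabilising sequence and order $Z$ by the times of its $M$-th topplings.

Just before $v\in Z$ topples for the last time, it has lost $(M-1)\deg v$ grains. Its earlier neighbours in $Z$ have toppled $M$ times, and all its other neighbours at most $M-1$ times. If $a$ counts its edges to earlier vertices of $Z$, legality therefore gives $\eta(v)+a\ge\deg v$.

By induction along the order, all of $Z$ fires in $\mathcal N(\eta)$. The round subtracts one from the odometer on the fired set and leaves it unchanged elsewhere. □

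**Corollary 6.3.** On graphs of fixed genus, sandpiles whose odometer is at most $M$ can be stabilised by uniform circuits of bounded fan-in, size polynomial in $n$ and $M$, and depth $O(M\log^3n)$. On the grid, if one grain is added to a stable configuration at distance $\rho$ from the sink, one may take $M=\rho$.

*Proof.* The first statement follows from Theorem 5.3 and Lemma 6.2.

For the second, we use the least action principle [FLP10]. It says that if toppling each vertex $v$ exactly $\varphi(v)\ge0$ times, legally or not, leaves every height below the degree, then the odometer is at most $\varphi$. On the $L\times L$ grid, take

$$\varphi(i,j)=\min(\rho,\ i,\ j,\ L+1-i,\ L+1-j).$$

This function is concave and vanishes on the cells just outside the grid, so no site gains grains. The site receiving the extra grain attains the maximum $\rho$ and has a neighbour with value $\rho-1$, so it loses at least one. □

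### 6.3 Other fixed points

Several other problems that are $\mathsf{P}$-complete in general become easy on surfaces. The first below was shown to be hard for $k\geq3$ by Anderson and Mayr [AM84].

**Corollary 6.4.** On graphs of fixed genus, the following are in $\mathsf{SAC}^2$: membership in the $k$-core, bootstrap percolation with arbitrary thresholds, and deciding the winner of a reachability game. So is Horn satisfiability when the incidence graph has fixed genus.

*Proof.* Bootstrap percolation is evaluation of a threshold network. A vertex lies outside the $k$-core exactly when it fires with threshold $\deg v-k+1$. In a game, the targets are sources, the reaching player's vertices are OR gates over their successors, and the opponent's are AND gates.

In a Horn formula, each clause is the AND of its body, and each variable is the OR of the clauses with that head. The formula is satisfiable exactly when no headless clause fires. □

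### 6.4 Crossing wires

We can now return to the instant feedback rule, and reserve it for the parts of a circuit that do not fit on the surface.

**Corollary 6.5.** Suppose we are given a set $A$ of $k$ vertices whose removal leaves genus at most $g$. Then the network can be evaluated in polynomial size and depth $O((k+1)\log^3n)$.

*Proof.* Put $A_0=\emptyset$. Given $A_j\subseteq A$, fix the vertices of $A_j$ to $1$ and the rest of $A$ to $0$. Evaluate the remaining network by Theorem 5.3, and let $X_j$ be its fired set together with $A_j$. Put $A_{j+1}=\{v\in A\mid g_v(X_j)=1\}$.

By monotonicity the $A_j$ increase and every $X_j$ lies in $F$. Chains in $2^A$ have at most $k$ strict steps, so $A_{k+1}=A_k$. Then $X_k$ is closed and equals $F$. □

For a circuit drawn in the plane with $k$ crossings, take one endpoint of an edge at each crossing. The number of iterations is then governed by the crossings, however many feedback loops there are.

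It also matters that wires carry only two values. Kaye splits a value of Belnap's lattice $\{\bot,\mathsf f,\mathsf t,\top\}$ into two independent bits [Kay25, Sec. 4.5], and this splitting is enough to cross wires.

**Proposition 6.6.** Evaluating planar circuits over the Belnap gates of [Kay25, Ex. 4.17], with forks, joins and constants, is $\mathsf{P}$-hard even without feedback.

*Proof.* On $\{\bot,\mathsf t\}$, the gates $\wedge$ and $\vee$ act as Boolean AND and OR. Given $x$ and $y$ in this set, join them into $w=x\sqcup\neg y$. The truth tables give $\neg(w\wedge\bot)=y$ and $w\vee\bot=x$. Forking $w$ into these two gates swaps the signals without a crossing. Insert this gadget at every crossing of a monotone Boolean circuit, whose evaluation is $\mathsf{P}$-hard [Gol77]. □

## 7 Conclusion

### 7.1 Summary of contributions

Instant feedback does not raise the known upper bounds for evaluating monotone Boolean circuits in the plane, and the same bounds hold on every fixed surface. With connected sources, the unfired gates admit a certificate that is almost a tree. With arbitrary sources, logarithmically many parallel rounds of such evaluations suffice.

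For two-dimensional sandpiles, this places recurrence, boundary avalanches and freezing prediction in $\mathsf{NC}$. None of them is $\mathsf{P}$-complete unless $\mathsf{P}=\mathsf{NC}$.

### 7.2 Future work

We have not settled unrestricted prediction in two dimensions. A grain added near the centre of an $L\times L$ grid can cause a site to topple about $L/2$ times, and Corollary 6.3 then gives only depth $O(L\log^3L)$. Unless $\mathsf{P}=\mathsf{NC}$, any hardness proof must use more than polylogarithmically many topplings at some site. An algorithm, on the other hand, would have to handle many levels of the odometer at once.

A natural intermediate problem is the evaluation of planar monotone circuits over a chain of three values. Our trap certificates do not extend to it, and neither does the crossing of Proposition 6.6.
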